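# The finite dimensional approximation of the abelian vortex equations is exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder computed the Conley indices of Fourier approximations to the abelian vortex flow, and connected these approximations to the vortex equations by a homotopy with a compactness property. He assumed a proper moment map and a regular level. We show that along this homotopy the flows on the sets of bounded trajectories are canonically conjugate, for every torus representation and every level. Under his hypotheses, the invariant set whose index he computed is itself homeomorphic to the moment level set defining Givental's toric map space, and the flow near it is a product. The homeomorphism extends to all compact connected groups. This proves a conjecture of Isozumi, Nitta, Ohashi and Sakai on non-abelian domain walls.

## 1. Introduction

### 1.1 Setting

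Let $\mathfrak t=\mathbb R^k$, $k\ge1$, carry any inner product. Let the torus $T=\mathfrak t/\Lambda$ act on $\mathbb C^n$ with weights $w_1,\dots,w_n\in\mathfrak t$, so that $\langle w_j,\Lambda\rangle\subset2\pi\mathbb Z$. For $a\in\mathfrak t\otimes\mathbb C$ write
$$a_j=\langle w_j,a\rangle,\qquad az=(a_jz_j)_j,\qquad e^az=(e^{a_j}z_j)_j.$$
The moment map is $\mu(z)=\frac12\sum_j|z_j|^2w_j$. Fix $\tau\in\mathfrak t$. The standing hypothesis of [F1] is

> **(H)** $\mu$ is proper and $\tau$ is a regular value of $\mu$.

We assume (H) only where we say so.

For a function $f$ of $t\in S^1=\mathbb R/\mathbb Z$, let $\bar f$ be its mean, let $\tilde f=f-\bar f$, and let $\partial_t^{-1}f$ be the primitive of $\tilde f$ with mean zero. Inner products are real, and $\|\cdot\|$ is the $L^2(S^1)$ norm. Put $D=-i\partial_t$. On $\mathscr L_0=C^\infty(S^1,\mathbb C^n)\times\mathfrak t$ the action functional is
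$$\mathcal A(z,\eta)=-\tfrac12\langle Dz,z\rangle+\langle\eta,\bar\mu(z)-\tau\rangle .$$
Its negative gradient equation for Frauenfelder's metric $g_r$, $r\in[0,1]$, is
$$\partial_sz=Dz-\eta z+r^2\mathcal N(z),\qquad \dot\eta=\tau-\bar\mu(z),\qquad\text{where }\mathcal N(z)=i\big(\partial_t^{-1}\mu(z)\big)z. \tag{$1_r$}$$
These are the equations of [F1, §6], in real notation and with the sign convention of [F2]. For $r=1$ they are the symplectic vortex equations on the cylinder, in Coulomb gauge on each circle.

A *trajectory* is a smooth solution defined for all $s\in\mathbb R$. Its energy is
$$E=\int_{\mathbb R}\big(\|Dz-\eta z\|^2+|\bar\mu(z)-\tau|^2\big)\,ds.$$
It is *bounded by $R$* if $\|z(s)\|+|\eta(s)|\le R$ for all $s$. Let $\mathcal K_r(R)\subset\mathscr L_0$ be the union of the trajectories of $(1_r)$ bounded by $R$, with the $C^\infty$ topology. Put $\mathcal K_r=\bigcup_R\mathcal K_r(R)$. By Lemma 5(c), time translation defines a flow on $\mathcal K_r$.

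The *symmetries* of $(1_r)$ that we consider are the diagonal unitary matrices, loop rotations, and the maps $(z,\eta)\mapsto(e^{i\lambda t}z,\eta+\lambda)$ for $\lambda\in\Lambda$.

A *Fourier space* $V$ is the span of finitely many of the loops $e^{2\pi imt}\mathbf e_j$. Equation $(1_0)$ restricts to an ODE on $V\times\mathfrak t$. Put $Z_V=\{z\in V:\bar\mu(z)=\tau\}$. Under (H), $Z_V/T$ is Givental's toric map space.

### 1.2 Previous results

Assuming (H), Frauenfelder [F1] proved three theorems.

- **A.** The Conley index of $\mathcal A|_{V\times\mathfrak t}$, for the restriction of $g_0$ or $g_1$, is the Thom space of the normal bundle of $Z_V$. This space is $S^k\wedge(Z_V)_+$.
- **B.** Each trajectory of $(1_0)$ that converges at both ends lies in some $V\times\mathfrak t$.
- **C.** Trajectories of $(1_r)$, $r\in[0,1]$, with uniformly bounded energy are $C^\infty_{loc}$-compact modulo gauge.

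In [F2] he continued the homotopy to the Morse flow on $Z_V$. For $n=k=1$ and $r=1$ he recovered the Jaffe–Taubes classification of vortices by their zeros. For the other values of $r$ he proved that one-vortices exist.

The strongest exact correspondences that I know are the following.

- Venugopalan [V] identifies moduli spaces of vortices on surfaces with cylindrical ends with spaces of quasimaps. She allows non-abelian groups but requires a free action on the moment level set. This concerns $r=1$.
- Schecter–Xu [SX] and Frauenfelder–Weber [FW] match flow lines of a Lagrange multiplier function with those of the constrained function. They treat general functions, with one constraint, index difference one, and metrics near the adiabatic limit.
- Frauenfelder [F3] obtains such a bijection without an adiabatic limit for the Rabinowitz functional of a symplectization. This also has one constraint.
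- Sakai–Yang [SY] solve the finite dimensional problem (2) below for $U(1)$ with unit weights, and for "$U(1)$-factorizable" data for $U(N)$. They leave open the general $U(N)$ case, which was conjectured in [INOS]. I know of no later proof.

### 1.3 New results

The first theorem replaces the compactness statement C by a conjugacy, and it needs neither part of (H).

**Theorem 1.** *Let the weights and $\tau$ be arbitrary. There are canonical bijections $\Phi_r:\mathcal K_0\to\mathcal K_r$, $r\in[0,1]$, with $\Phi_0=\mathrm{id}$ and the following properties.*

*(a) $\Phi_r$ conjugates the flows, commutes with the symmetries, and fixes every critical point. It preserves the zero divisor of each component $z_j$ of a trajectory.*

*(b) For each $R$ there is an $R'$, independent of $r$, such that $\Phi_r\mathcal K_0(R)\subset\mathcal K_r(R')$ and $\Phi_r^{-1}\mathcal K_r(R)\subset\mathcal K_0(R')$.*

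*(c) The map $(r,x)\mapsto\Phi_r(x)$ is continuous on each compact set $[0,1]\times\mathcal K_0(R)$.*

*In particular, every compact invariant set of the vortex flow is topologically conjugate to one of the ODE on some $V\times\mathfrak t$. Every bounded vortex converges at both ends, to the same critical points as the corresponding solution of the ODE.*

The second theorem determines the dynamics of the ODE. Let $G$ be a compact connected Lie group and $V$ a finite dimensional unitary representation. Give $\mathfrak p=i\mathfrak g$ any invariant inner product, and define $\mu:V\to\mathfrak p$ by $\langle\mu(z),a\rangle=\frac12\langle az,z\rangle$. Let $D$ be a Hermitian operator commuting with $G$, and let $\tau\in\mathfrak p$ be a central regular value of $\mu$. The Lagrange multiplier flow on $V\times\mathfrak p$ is
$$\dot z=Dz-\eta z,\qquad\dot\eta=\tau-\mu(z). \tag{2}$$
Let $K$ be the union of its bounded trajectories. Let $\psi$ be the negative gradient flow of $-\frac12\langle Dy,y\rangle$ on $Z=\mu^{-1}(\tau)$, and let $Z^b$ be the union of the bounded trajectories of $\psi$. We write $I$ for the equivariant Conley index.

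**Theorem 2.** *(a) There is a canonical $G$-equivariant bijection $\Pi:K\to Z^b$, which sends each critical point $(y,\eta)$ to $y$. It matches the compact subsets invariant under $G$ and the flows, and is a homeomorphism on each of them. In particular $K\cong Z$ if $Z$ is compact.*

*(b) $\Pi$ conjugates the flows on $K/G$ and $Z^b/G$. If $G$ is a torus, it conjugates the flows on $K$ and $Z^b$.*

*(c) Let $G=T$ and let $Z$ be compact. For some $\omega>0$, $\Pi$ extends to an equivariant topological conjugacy from a neighbourhood of $K$ to a neighbourhood of $Z\times0$ in $Z\times\mathfrak t\times\mathfrak t$ with the flow*
$$(y,p,q)\mapsto(\psi_sy,\ e^{\omega s}p,\ e^{-\omega s}q).$$
*Hence $I(\Pi^{-1}S)\simeq S^k\wedge I(S;\psi)$ for every $T$-invariant isolated invariant set $S\subset Z$.*

Taking $S=Z_V$ in (c) gives Theorem A for $g_0$, equivariantly. Together, the two theorems describe the vortex flow completely under (H).

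**Corollary 3.** *Assume (H). For every $r$ and every Fourier space $V$, the map $\Phi_r\Pi^{-1}:Z_V\to\mathscr L_0$ is a $T$-equivariant topological embedding that carries $\psi$ to the flow $(1_r)$. These embeddings are compatible with inclusions of Fourier spaces. For each $E_0$ there is a single $V$ such that, for every $r$, the image contains all trajectories of energy at most $E_0$, up to the action of $\Lambda$.*

Theorem C follows from the compactness of $[0,1]\times Z_V$. Moreover, the moduli spaces along the homotopy are all homeomorphic, with the same asymptotic evaluation maps. For $r=1$ and a free action, the underlying bijection is a correspondence of the kind in [V], and I do not claim that special case as new.

The last theorem is a version of Theorem A for actual vortices. Let $P_V$ be the orthogonal projection onto $V$. As in [Ma], consider the Galerkin flow on $V\times\mathfrak t$:
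$$\dot z=Dz-\eta z+r^2P_V\mathcal N(z),\qquad\dot\eta=\tau-\bar\mu(z). \tag{3}$$

**Theorem 4.** *Let $S\subset\mathcal K_0$ be compact and invariant under $T$ and the flow. Suppose it is isolated in every $V\times\mathfrak t$ that contains it. Then there are $\epsilon>0$ and a Fourier space $V_1$ such that the following holds for all $r$ and all $V\supset V_1$.*

*The closed $\epsilon$-neighbourhood $N_r$ of $\Phi_r(S)$ in $L^2\times\mathfrak t$ contains no trajectories of $(1_r)$ other than those in $\Phi_r(S)$. The set $N_r\cap(V\times\mathfrak t)$ is an isolating neighbourhood for (3), and its equivariant Conley index is that of $S$ in $V\times\mathfrak t$.*

*Under (H) this index is $S^k\wedge I(\Pi S;\psi|_{Z_V})$, and every $\mathcal K_0(R)$ lies in such a set $S$.*

Section 7 gives applications and shows that "topological" in Theorem 2 cannot be improved to "Lipschitz".

**Methods and credit.** The use of complex gauge transformations goes back to Jaffe–Taubes [JT], and a scalar version of equation (5) appears in [F2]. Without (H), the usual coercivity for this equation fails. We replace it by a maximum principle for systems (Lemma 6). That lemma was suggested by the theorem of Aharoni–Duchet–Wajnryb [ADW] and Meshulam [Me] that successive projections onto finitely many hyperplanes stay bounded. Section 5 uses Kempf–Ness convexity [KN], Donaldson's interpretation of Nahm's equations as motion in a symmetric space [Do], and Palmer's approach to linearization [P].

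## 2. Bounded trajectories

A *unit cylinder* is a set $Q=[s_0,s_0+1]\times S^1$. In Sections 2 and 4, constants may depend on the weights, $\tau$, $R$ and the order of differentiation. They do not depend on $r$, $V$ or $Q$.

**Lemma 5.**

*(a) A trajectory of $(1_r)$ or (3) bounded by $R$ has all derivatives uniformly bounded.*

*(b) A trajectory of $(1_r)$ bounded by $R$ satisfies $E\le C$ and $\|\tilde\mu(z)\|_{L^2(\mathbb R\times S^1)}\le C$.*

*(c) Two bounded trajectories of $(1_r)$ that agree at one time agree at all times.*

*(d) $\mathcal K_0(R)$ is a compact subset of some $V\times\mathfrak t$. Its trajectories converge at both ends and satisfy $\|z_j\|_{L^\infty(Q)}\le C\|z_j\|_{L^1(Q)}$.*

*Proof.* We have $\|\partial_t^{-1}f\|_\infty\le2\|f\|_{L^1}$. So $\mathcal N$ is a bounded cubic map on $L^2(S^1)$, and it commutes with rotations. It is therefore Lipschitz on bounded sets, and $\|\partial\mathcal N(z)\|\le C\|z\|^2\|\partial z\|$ for $\partial=\partial_s,\partial_t$.

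(a) The function $(\partial_s+i\partial_t)z$ is bounded in $L^2(Q)$, so $z$ is bounded in $H^1(Q)$ by the interior elliptic estimate. Since $\dot\eta$ is bounded, the preceding inequality bounds $(\partial_s+i\partial_t)z$ in $H^1(Q)$. Hence $z$ is bounded in $H^2(Q)$. For $m\ge2$, $H^m(Q)$ is an algebra on which averaging, $\partial_t^{-1}$ and $P_V$ are uniformly bounded. Induction on $m$ finishes the proof.

(b) Integration by parts gives $\langle Dz-\eta z,\mathcal N(z)\rangle=\|\tilde\mu(z)\|^2$. Therefore
$$\tfrac{d}{ds}\mathcal A=-\|Dz-\eta z\|^2-|\bar\mu(z)-\tau|^2-r^2\|\tilde\mu(z)\|^2 .$$
By (a), $\mathcal A$ is bounded along the trajectory, so $E\le C$. Also $\partial_t\frac12|z_j|^2=\langle z_j,i(Dz-\eta z)_j\rangle$ pointwise. This gives $\|\tilde\mu(z)\|_\infty\le C\|z\|\,\|Dz-\eta z\|$ on each circle, and the second bound follows.

(c) We use the Agmon–Nirenberg argument. The difference $\zeta$ of the two trajectories satisfies $\|\dot\zeta-A\zeta\|\le c\|\zeta\|$, where $A=D\oplus0$ is symmetric. Where $\zeta\ne0$, put
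$$e=\zeta/\|\zeta\|,\qquad \nu=\langle Ae,e\rangle,\qquad f=(\dot\zeta-A\zeta)/\|\zeta\|.$$
Then
$$\dot\nu=2\|(A-\nu)e\|^2+2\langle(A-\nu)e,f\rangle\ge-c^2/2,\qquad \tfrac d{ds}\log\|\zeta\|\ge\nu-c.$$
So $\zeta$ cannot reach $0$ in finite forward time. For backward time, replace $A$ by $-A$.

(d) As in [F1], the Fourier coefficients satisfy
$$\dot z_{jm}=(2\pi m-\eta_j)z_{jm}. \tag{4}$$
A bounded solution vanishes if $2\pi|m|>R|w_j|$. Thus $\mathcal K_0(R)$ is a closed bounded subset of some $V\times\mathfrak t$. Bounded gradient trajectories of a polynomial converge, by Łojasiewicz's theorem. Each of the finitely many remaining coefficients changes by a bounded factor in unit time, which gives the last inequality. ∎

## 3. A maximum principle for systems

**Lemma 6.** *There is a constant $C_0$, depending only on the weights, with the following property. Let $a\in C^2([s_0,s_1],\mathfrak t)$ vanish at both endpoints, and let $M>0$. Suppose that*
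$$\ddot a=\sum_j\kappa_j(s)w_j,\qquad\text{where }\ \kappa_j(s)a_j(s)\ge0\ \text{ whenever }\ |a_j(s)|>M.$$
*Then $|a|\le C_0M$.*

No bound on the size of the real functions $\kappa_j$ is assumed, from above or below.

*Proof.* By scaling, take $M=1$. We may assume that some weight is nonzero. Let $\mathcal F$ be the finite set of all intersections of the subspaces $w_j^\perp$, including $\mathfrak t$ itself. Let $P_L$ be the orthogonal projection onto $L\in\mathcal F$. Put $W=\max|w_j|$, and let $\gamma$ be the smallest nonzero value of $|P_Lw_j|$. Define
$$\beta_k=0,\qquad\beta_{d-1}=\beta_d+\gamma^{-2}\big(2+W\sqrt{\beta_d}\big)^2,$$
$$q_L(s)=|P_La(s)|^2+\beta_{\dim L},\qquad q=\max_{L\in\mathcal F}q_L.$$

Let $s_*$ be the first point at which $q$ attains its maximum, and suppose it is interior. Choose $L$ with $q_L(s_*)=q(s_*)$, and let $d=\dim L$. At $s_*$, the inequality $q_L\ge q_{\mathfrak t}$ gives
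$$|a-P_La|\le\sqrt{\beta_d}.$$

Suppose $P_Lw_j\ne0$. Then $L'=L\cap w_j^\perp\in\mathcal F$ is the orthogonal complement of $P_Lw_j$ in $L$. The inequality $q_L\ge q_{L'}$ gives
$$|\langle w_j,P_La\rangle|\ge|P_Lw_j|\sqrt{\beta_{d-1}-\beta_d}\ge2+W\sqrt{\beta_d}.$$
So at $s_*$ we have $|a_j|\ge2$, and $a_j$ has the sign of $\langle w_j,P_La\rangle$. It follows that $\kappa_j\langle w_j,P_La\rangle\ge0$ near $s_*$. If instead $P_Lw_j=0$, this product vanishes identically.

Hence, near $s_*$,
$$\tfrac12\ddot q_L=|P_L\dot a|^2+\sum_j\kappa_j\langle w_j,P_La\rangle\ge0.$$
A convex function with an interior maximum is constant. So $q$ also attains its maximum to the left of $s_*$, a contradiction. Thus $s_*$ is an endpoint, and $|a|^2\le q\le\beta_0$. ∎

## 4. Proof of Theorem 1

The additive group of smooth maps $u:\mathbb R\times S^1\to\mathfrak t$ acts on paths in $\mathscr L_0$ by
$$u\cdot(z,\eta)=\big(e^{u+i\partial_t^{-1}\partial_su}z,\ \eta-\partial_s\bar u\big).$$
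With $\Delta=\partial_s^2+\partial_t^2$, we have
$$(\partial_s+i\partial_t)(u+i\partial_t^{-1}\partial_su)=\partial_s\bar u+i\partial_t^{-1}\Delta u.$$
So if $(z,\eta)$ solves $(1_\rho)$, then $(z',\eta')=u\cdot(z,\eta)$ satisfies
$$\partial_sz'=Dz'-\eta'z'+i\,\partial_t^{-1}\big(\rho^2\mu(z)+\Delta u\big)z',\qquad\dot\eta'=\tau-\bar\mu(z)-\overline{\Delta u}.$$
Put $B_rf=\bar f+r\tilde f$. Then $(z',\eta')$ solves $(1_r)$ provided that
$$\Delta u=B_r^2\,\mu(e^uz)-B_\rho^2\,\mu(z). \tag{5}$$

**Proposition 7.** *Let $(z,\eta)$ be a trajectory of $(1_\rho)$ bounded by $R$, and suppose that $\rho=0$ or $r=0$. Then (5) has a smooth solution which, together with each of its derivatives, is bounded by a constant independent of $r$, $\rho$ and the trajectory. The path $u\cdot(z,\eta)$ is the same for all bounded solutions $u$.*

*Proof.* **Uniqueness.** Let $u,u'$ be bounded solutions. If $r=0$, then $\tilde u-\tilde u'$ is bounded and harmonic with mean zero, so it vanishes. For every $r$ we can therefore write $u-u'=B_rv$, where $v$ is bounded and
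$$\Delta v=B_r\big(\mu(e^uz)-\mu(e^{u'}z)\big).$$
Since $B_r$ is symmetric,
$$\tfrac{d^2}{ds^2}\tfrac12\|v\|^2=\|\partial_sv\|^2+\|\partial_tv\|^2+\tfrac12\sum_j\int_0^1|z_j|^2(u_j-u_j')(e^{2u_j}-e^{2u_j'})\,dt .$$
All terms on the right are nonnegative. A bounded convex function on $\mathbb R$ is constant, so they all vanish. Thus $u-u'$ is a constant orthogonal to each $w_j$ for which $z_j\not\equiv0$. Such a constant acts trivially on $(z,\eta)$.

**Reduction to finite cylinders.** It suffices to solve (5) on $Q_N=[-N,N]\times S^1$, for each $N\in\mathbb N$, with $\|u\|_\infty\le C$ independently of $N$. Indeed, (5) then gives interior $H^2$ bounds. Lemma 5(a) and the algebra property of $H^m$ bound all higher derivatives, and a subsequence converges as $N\to\infty$.

In both cases below, $\bar u$ will vanish at $\pm N$. The mean of (5) is
$$\partial_s^2\bar u=\sum_j\kappa_jw_j,\qquad\kappa_j=\tfrac12\int_0^1|z_j|^2\big(e^{2\bar u_j+2\tilde u_j}-1\big)\,dt. \tag{6}$$
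Lemma 6 applies to (6) with any $M>\max_j\|\tilde u_j\|_\infty$. So only $\tilde u$ needs to be bounded.

**Existence for $r=0$.** The mean-zero part of (5) is the linear equation $\Delta\tilde u=-\rho^2\tilde\mu(z)$. Solve it on the whole cylinder by convolving the $m$-th Fourier coefficient of $\rho^2\tilde\mu(z)$ with $e^{-2\pi|m||s|}/(4\pi|m|)$. The resulting coefficients are at most $C/m^2$. So $\tilde u$ is bounded, and it is smooth by elliptic regularity.

Then obtain $\bar u$ by minimizing the coercive convex functional
$$a\mapsto\int_{-N}^N\Big(\tfrac12|\dot a|^2+\tfrac14\|e^{a+\tilde u}z\|^2-\langle\bar\mu(z),a\rangle\Big)ds$$
on $H^1_0([-N,N],\mathfrak t)$. Its Euler–Lagrange equation is (6).

**Existence for $\rho=0$.** For $v\in H_0^1(Q_N,\mathfrak t)$, put $u=B_rv$ and
$$J(v)=\int_{Q_N}\Big(\tfrac12|\nabla v|^2+\tfrac14\sum_j|z_j|^2(e^{2u_j}-1-2u_j)+r\langle\tilde\mu(z),\tilde v\rangle\Big).$$
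The middle term is nonnegative and convex. By Lemma 5(b) and the Poincaré inequality on $S^1$, the last term contributes at least $-C\|\nabla v\|_{L^2}$. So $J$ has a minimizer $v$.

By Trudinger's inequality, exponentials of $H^1$ functions lie in every $L^p$ with $p<\infty$. Hence $v$ satisfies the Euler–Lagrange equation
$$\Delta v=B_r\mu(e^uz)-\bar\mu(z),$$
whose right side is in $L^2$. It follows that $v\in H^2$, and by bootstrapping $v$ is smooth. Applying $B_r$ gives (5).

From $J(v)\le J(0)=0$ we obtain, with $C$ independent of $N$,
$$\int_{Q_N}|\nabla u|^2+\sum_j\int_{Q_N}|z_j|^2(e^{2u_j}-1-2u_j)\le C. \tag{7}$$

Let $Q\subset Q_N$ be a unit cylinder, and let $b$ be the mean of $u$ over $Q$. Since $e^x\le2(e^x-1-x)+2$, estimate (7) gives $\|e^{u_j}z_j\|_{L^2(Q)}\le C$. By (7) and the Poincaré and Trudinger inequalities, $\|e^{\pm(u_j-b_j)}\|_{L^4(Q)}\le C$. Lemma 5(d) now gives
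$$e^{b_j}\|z_j\|_{L^\infty(Q)}\le Ce^{b_j}\|z_j\|_{L^1(Q)}\le C\|e^{b_j-u_j}\|_{L^2(Q)}\|e^{u_j}z_j\|_{L^2(Q)}\le C.$$
Therefore $\|e^uz\|_{L^4(Q)}\le C$, and so $\Delta\tilde u=r^2\tilde\mu(e^uz)$ is bounded in $L^2(Q)$.

By (7), $\tilde u$ is also bounded in $H^1(Q_N)$, and it vanishes on $\partial Q_N$. The local interior and boundary $H^2$ estimates give $\|\tilde u\|_\infty\le C$, as required. ∎

*Proof of Theorem 1.* By Lemma 5(c), a point of $\mathcal K_r$ determines the bounded trajectory passing through it at $s=0$. Define
$$\Phi_r(z,\eta)=u\cdot(z,\eta),$$
where $u$ is given by Proposition 7 with $\rho=0$. The other case of the proposition defines a map $\mathcal K_r\to\mathcal K_0$.

If $u$ solves (5) for $(z,\eta)$, then $-u$ solves it for $u\cdot(z,\eta)$ with $r$ and $\rho$ exchanged. By uniqueness, the two maps are mutually inverse. The bounds in Proposition 7 give (b).

Uniqueness also shows that $\Phi_r$ commutes with time translations and with the symmetries. We may take $u=0$ when $r=0$. We may also take $u=0$ at a critical point, because $\mu(z)$ is then constant. Each $z_j$ is multiplied by a nowhere vanishing function. This proves (a).

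For (c), let $(r_\nu,x_\nu)\to(r,x)$ in $[0,1]\times\mathcal K_0(R)$. The corresponding solutions of the ODE converge in $C^\infty_{loc}$. Every subsequence of the functions $u_\nu$ has a further subsequence converging in $C^\infty_{loc}$ to a bounded solution of the limiting equation (5). By uniqueness, $\Phi_{r_\nu}(x_\nu)\to\Phi_r(x)$.

The final assertions follow from (a)–(c) and Lemma 5(d). ∎

## 5. Proof of Theorem 2

### 5.1 The stable set

The symmetric space $X=G\backslash G^{\mathbb C}$ is complete, simply connected and nonpositively curved. Its geodesics are $\sigma\mapsto[e^{\sigma a}g]$ with $a\in\mathfrak p$, and such a geodesic has speed $|a|$.

Since $\tau$ is central, there is a homomorphism $\chi:G^{\mathbb C}\to\mathbb R$ that vanishes on $G$ and satisfies $\chi(e^a)=\langle\tau,a\rangle$. For $p\in V$, the Kempf–Ness function is
$$\Psi_p([g])=\tfrac14|gp|^2-\chi(g).$$
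Along the geodesic above, its first derivative is $\langle\mu(e^{\sigma a}gp)-\tau,a\rangle$. Its second derivative is $|ae^{\sigma a}gp|^2$.

Let $y\in Z$. By regularity, $a\mapsto ay$ is an isomorphism from $\mathfrak p$ onto the normal space of $Z$, while $\mathfrak gy$ is tangent to $Z$. So $\mathfrak g^{\mathbb C}$ has trivial stabilizer along $G^{\mathbb C}y$, and $\Psi_y$ is strictly convex with unique critical point $[1]$. Consequently, the equivariant map $G^{\mathbb C}\times_GZ\to V$ is an injective local diffeomorphism. That is,
$$\mathfrak p\times Z\to V^{st}:=G^{\mathbb C}Z,\qquad(a,y)\mapsto e^ay,$$
is a diffeomorphism onto an open set. Define the $G$-equivariant map $\pi:V^{st}\to Z$ by $\pi(e^ay)=y$.

We claim that $V^{st}$ is invariant under $e^{sD}$. By convexity, $p\in V^{st}$ if and only if $\Psi_p\to+\infty$ along every ray from $[1]$. Along a ray, $|e^{\sigma a}p|^2$ either stays bounded or grows exponentially. Replacing $p$ by $e^{sD}p$ changes it by a factor bounded above and below. This proves the claim.

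### 5.2 Reduction to Newton's equation

Fix $y\in Z$ and put $\Psi^s=\Psi_{e^{sD}y}$. Consider a solution of (2) with $z(0)=e^{a}y$. Define $g$ by $\dot gg^{-1}=-\eta$ and $g(0)=e^{a}$. Then $z(s)=g(s)e^{sD}y$.

Curves with $\dot gg^{-1}\in\mathfrak p$ are the horizontal lifts for the canonical connection on $G^{\mathbb C}\to X$, which induces the Levi-Civita connection. The second equation in (2) therefore says that $h=[g]$ satisfies
$$\nabla_s\dot h=\operatorname{grad}\Psi^s(h). \tag{8}$$
Conversely, lift a solution of (8) horizontally, starting in $\exp\mathfrak p$. This gives a bijection between solutions of (8) and solutions of (2) with $\pi(z(0))=y$.

The flow $\psi$ is given by $\dot y=Dy-\lambda(y)y$, where $\lambda(y)\in\mathfrak p$ and $\lambda(y)y$ is the normal component of $Dy$. Thus $\psi_sy=g_*(s)e^{sD}y$, where $\dot g_*g_*^{-1}=-\lambda(\psi_sy)$ and $g_*(0)=1$. In particular $\psi_sy\in G\,\pi(e^{sD}y)$, so $\psi$ is complete. The point $h_*(s)=[g_*(s)]$ is the minimum of $\Psi^s$.

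The polar decomposition of $gg_*^{-1}$ gives
$$z(s)=e^{a(s)}\theta(s)\,\psi_sy,\qquad \theta(s)\in G,\qquad|a(s)|=d(h(s),h_*(s)). \tag{9}$$
If $G$ is a torus, then $\theta(s)=1$.

A bounded trajectory of (2) converges to a critical point by Łojasiewicz's theorem, and critical points lie over $Z$. Since $V^{st}$ is open and invariant under $G^{\mathbb C}$ and $e^{sD}$, we get $K\subset V^{st}\times\mathfrak p$. Define
$$\Pi(z,\eta)=\pi(z).$$
By (9), $\Pi$ intertwines the flows as claimed in (b).

In the rest of the proof of (a), "invariant" means invariant under $G$ and the flow. The map $\Pi$ sends compact invariant sets to compact invariant sets. Every bounded trajectory lies in such a set. Hence $\Pi(K)\subset Z^b$, and $d(h,h_*)$ is bounded along each bounded trajectory.

### 5.3 Injectivity

Two points of $K$ over $y$ give solutions $h_1,h_2$ of (8) at bounded distance. Let $c_s:[0,1]\to X$ be the geodesic from $h_1(s)$ to $h_2(s)$. The squared distance is smooth and convex on $X\times X$, so
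$$\tfrac{d^2}{ds^2}\tfrac12d(h_1,h_2)^2\ge(\Psi^s\circ c_s)'(1)-(\Psi^s\circ c_s)'(0)\ge0.$$
The last inequality is strict unless $h_1(s)=h_2(s)$. A bounded convex function on $\mathbb R$ is constant, so $h_1=h_2$.

### 5.4 Surjectivity

Let $S\subset Z$ be compact and invariant, and let $y\in S$. The constants below do not depend on $y$, $s_0$ or $N$.

The curve $h_*$ is $\ell$-Lipschitz, where $\ell=1+\max_S|\lambda|$. Also,
$$\Psi^s([e^ag_*(s)])-\Psi^s(h_*(s))=\Psi_{\psi_sy}([e^a])-\Psi_{\psi_sy}([1]).$$
By strict convexity and the compactness of $S$, there is a $\delta>0$ such that this quantity is at least $\delta|a|$ when $|a|\ge1$. Put $L=8\ell/\delta$. The same quantity is at most a constant $C$ when $|a|\le\ell L$.

Fix $s_0$ and put $\varrho=d(\cdot,h_*(s_0))$. For $|s-s_0|\le L$, convexity of $\Psi^s$ gives
$$\langle\operatorname{grad}\Psi^s,\operatorname{grad}\varrho\rangle\ge\frac{\Psi^s-\Psi^s(h_*(s_0))}{\varrho}\ge\frac{\delta(\varrho-\ell L)-C}{\varrho}\ge\frac\delta2 \tag{10}$$
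wherever $\varrho\ge R_0$, for a suitable constant $R_0>\ell L+1$.

Minimize $\int_{-N}^N(\frac12|\dot h|^2+\Psi^s(h))\,ds$ subject to $h(\pm N)=h_*(\pm N)$. The potential is bounded below and $X$ is complete, so a minimizer exists. It solves (8). We claim that
$$d(h,h_*)\le R_0\quad\text{on }[-N,N]. \tag{11}$$

Suppose instead that $d(h,h_*)$ attains a maximum $A>R_0$ at $s_0$. Put $f(s)=d(h(s),h_*(s_0))$. Reversing time if necessary, assume $\dot f(s_0)\ge0$. Let $s_1=\min(s_0+L,N)$. By (10) and the convexity of $\varrho$, we have $\ddot f\ge\delta/2$ on $[s_0,s_1]$ as long as $f\ge R_0$. Hence $f$ increases on this interval, and
$$f(s_1)\ge A+\tfrac\delta4(s_1-s_0)^2.$$
If $s_1=N$, this contradicts $f(N)\le\ell L<A$. If $s_1=s_0+L$, it gives $f(s_1)\ge A+2\ell L$, whereas the triangle inequality gives $f(s_1)\le A+\ell L$. This proves (11).

By (9) and (11), the corresponding curve $z$ stays in a fixed compact subset of $V^{st}$. So $|\nabla_s\dot h|=|\dot\eta|\le C$.

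It remains to bound $\eta$. On $[s_0-1,s_0+1]\subset[-N,N]$, the function $\frac12d(h,h_*(s_0))^2$ is bounded, and its second derivative is at least $|\dot h|^2-C$. So $|\eta|=|\dot h|$ is bounded at some point of this interval, and hence on all of it.

Letting $N\to\infty$ gives a trajectory of (2) with $\pi(z(0))=y$. It lies in a compact subset of $V^{st}\times\mathfrak p$ that depends only on $S$. Thus $\Pi$ is onto, and $\Pi^{-1}(S)$ is bounded and invariant. It is also closed, because a limit of uniformly bounded trajectories is a bounded trajectory. A continuous bijection of compact metric spaces is a homeomorphism. This proves (a) and (b).

### 5.5 The normal form

Let $G=T$, identify $\mathfrak p=\mathfrak t$, and let $Z$ be compact. Write $\Pi^{-1}(y)=(x(y),\nu(y))$. The map
$$(y,a,b)\mapsto(e^ax(y),\ \nu(y)-b)$$
is an equivariant homeomorphism $Z\times\mathfrak t^2\to V^{st}\times\mathfrak t$. In these coordinates, (2) becomes
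$$y(s)=\psi_sy,\qquad b=\dot a,\qquad\ddot a=\nabla U_{\psi_sy}(a),$$
where $U_y(a)=\frac14|e^ax(y)|^2-\langle\mu(x(y)),a\rangle$. The Hessian of $U_y$ is positive definite, and $\nabla U_y(0)=0$.

Choose a smooth compactly supported function $\beta$ equal to $1$ for $|a|\le2$, and set
$$\hat U_y=\beta U_y+\tfrac12\omega^2(|a|-1)_+^2.$$
This agrees with $U_y$ for $|a|\le1$. The last term is convex, and its Hessian is at least $\omega^2/2$ for $|a|\ge2$. So for large $\omega$, the functions $\hat U_y$ are uniformly strongly convex. Their gradients are uniformly Lipschitz and differ from $\omega^2a$ by a bounded amount.

Compare the two equations
$$\ddot a=\nabla\hat U_{\psi_sy}(a),\qquad\ddot\alpha=\omega^2\alpha.$$
We claim that each solution of either equation is at bounded distance from exactly one solution of the other.

In both directions, the difference $v$ must solve an equation $\ddot v=F(s,v)$. Here $F(s,\cdot)$ is a uniformly Lipschitz gradient, and for some $c>0$,
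$$|F(s,0)|\le C,\qquad\langle F(s,v)-F(s,v'),v-v'\rangle\ge c|v-v'|^2.$$
Solve the Dirichlet problem on $[-N,N]$ by minimization. At an interior maximum of $|v|^2$ we have $0\ge c|v|^2-C|v|$, so $|v|\le C/c$. Letting $N\to\infty$ gives existence. For two bounded solutions, $|v-v'|^2$ is bounded and has second derivative at least $2c|v-v'|^2$, so it vanishes. This proves the claim.

The uniform bound and uniqueness imply continuous dependence on $y$ and on the given solution. Hence
$$(y,a(0),\dot a(0))\mapsto(y,\alpha(0),\dot\alpha(0))$$
is an equivariant homeomorphism. It fixes $Z\times0$ and conjugates the two flows. Taking $p=\dot\alpha+\omega\alpha$ and $q=\dot\alpha-\omega\alpha$ gives the normal form on $\{|a|<1\}$. The index formula is then the product formula for the Conley index [Co, Fl]. ∎

## 6. Proofs of Corollary 3 and Theorem 4

*Proof of Corollary 3.* We have $\bar\mu(z)=\mu(\|z_1\|,\dots,\|z_n\|)$. For both $\mu$ and $\bar\mu|_V$, the image of the differential at $z$ is the span of $\{w_j:z_j\ne0\}$. So under (H), $Z_V$ is a compact regular level set, and Theorems 1 and 2 give the embeddings. They are compatible with inclusions because the maps $\pi$ are.

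By Theorem 1(b) and Lemma 5(d), it remains to show that a trajectory with $E\le E_0$ is bounded by some $R(E_0)$ after acting by $\Lambda$.

First we bound $z$. Each unit interval contains a point where $|\bar\mu(z)-\tau|^2\le E_0$, and properness bounds $\|z\|$ there. Since $\frac d{ds}\frac12\|z\|^2=\langle z,Dz-\eta z\rangle$, the norm $\|z\|$ changes by at most $\sqrt{E_0}$ in unit time. Hence $\|z\|$ and $|\dot\eta|$ are bounded in terms of $E_0$.

Next we bound the oscillation of $\eta$. By (H), there is an $\epsilon>0$ such that the weights with $\|z_j\|\ge\epsilon$ span $\mathfrak t$ whenever $|\bar\mu(z)-\tau|\le\epsilon$. For these $j$,
$$\operatorname{dist}(\eta_j,2\pi\mathbb Z)\le\|Dz-\eta z\|/\epsilon.$$
The points $\eta$ for which $\{w_j:\eta_j\in2\pi\mathbb Z\}$ spans $\mathfrak t$ all lie in one lattice $\Lambda'=q^{-1}\Lambda$, with $q\in\mathbb N$. Let $d$ be the minimal distance in $\Lambda'$.

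It follows that there is an $\epsilon'>0$ such that $\eta(s)$ is within $d/4$ of $\Lambda'$ whenever the integrand of $E$ is below $\epsilon'$. So $\eta$ spends time at most $E_0/\epsilon'$ outside these balls, and travels a bounded length there. The balls are at least $d/2$ apart. Hence the image of $\eta$ has diameter bounded in terms of $E_0$. Acting by $\Lambda$ moves it into a fixed bounded set. ∎

*Proof of Theorem 4.* Put $S_r=\Phi_r(S)$. By Theorem 1(c), these sets vary continuously in the Hausdorff metric.

**Isolation.** Suppose that no $\epsilon$ has the first stated property. Then there are $r_\nu\to r$ and trajectories $x_\nu$ of $(1_{r_\nu})$ that stay within $1/\nu$ of $S_{r_\nu}$ but do not lie in it. By Theorem 1(b), $x_\nu=\Phi_{r_\nu}(x'_\nu)$ for trajectories $x'_\nu$ in a fixed $\mathcal K_0(R')$.

The set $S$ is isolated in some $V\times\mathfrak t$ that also contains $\mathcal K_0(R')$. After time translation, we may therefore assume that $x'_\nu(0)$ stays a fixed distance from $S$. A limit point $x'$ of these points satisfies $x'\notin S$ and $\Phi_r(x')\in S_r$. This contradicts the injectivity of $\Phi_r$.

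**Approximation.** As in [Ma], we claim that for all sufficiently large $V$ and all $r$, every trajectory of (3) in $N_r$ stays within $\epsilon/4$ of $S_r$. Otherwise, choose counterexamples with $V_\nu$ containing all modes $|m|\le\nu$, with $r_\nu\to r$, and with distance at least $\epsilon/4$ at time $0$. By Lemma 5(a), a subsequence converges to a trajectory of $(1_r)$ in $N_r$ that does not lie in $S_r$. This contradicts isolation.

**Continuation.** Fix $r$. For all $r'$ near $r$, the closed $\epsilon/2$-neighbourhood of $S_r$ lies in $N_{r'}$, and its interior contains the closed $\epsilon/4$-neighbourhood of $S_{r'}$. For the flow (3) with parameter $r'$, it therefore isolates the same set in $V\times\mathfrak t$ as $N_{r'}$ does. By continuation invariance [Co, Fl], the index is locally constant in $r$, hence constant. At $r=0$ the isolated set is $S$. Under (H), Theorem 2(c) computes its index.

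**Exhaustion.** Assume (H). Consider a trajectory in $\mathcal K_0$ with limits $(z^\pm,\eta^\pm)$. By (4), $z_{jm}\not\equiv0$ implies $\eta^-_j\le2\pi m\le\eta_j^+$. By regularity, $\tau$ is interior to the cone spanned by $\{w_j:z_j\not\equiv0\}$. There are finitely many such cones. Hence there is a $\delta\in(0,|\tau|)$, independent of the trajectory, such that
$$\langle\tau,\eta^+-\eta^-\rangle\ge\delta|\eta^+-\eta^-|.$$
This inequality defines a partial order $\eta^-\preceq\eta^+$ on $\mathfrak t$. The order intervals $[-c\tau,c\tau]$ are bounded, and every bounded set lies in one of them.

Let $S^c$ be the union of the trajectories with $\eta^\pm\in[-c\tau,c\tau]$. It lies in one space $V_0\times\mathfrak t$. For $V\supset V_0$, let $K\cong Z_V$ be the union of all bounded trajectories in $V\times\mathfrak t$. The critical points in $K$ have finitely many multipliers, since these lie in $\Lambda'$. At a critical point $\mathcal A=-\langle\eta,\tau\rangle$, so nonconstant trajectories have $\eta^-\ne\eta^+$.

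Grouping the critical points by multiplier thus gives a Morse decomposition of $K$, ordered by $\preceq$. The union of the Morse sets in an order interval and their connecting orbits is an isolated invariant set [Fz]. So $S^c$ satisfies the hypotheses of the theorem. It contains $\mathcal K_0(R)$ for large $c$. ∎

## 7. Applications and sharpness

**Non-abelian domain walls.** Let $G=U(N_C)$ act on $N_C\times N_F$ matrices $H$, and let $DH=HM$ for a Hermitian mass matrix $M$. Given a coupling $g>0$ and a constant $c>0$, take $\langle a,b\rangle=g^{-2}\operatorname{tr}(ab)$ and $\tau=\frac12g^2c\,\mathbf 1$. Then (2) reads
$$\dot H=HM-\Sigma H,\qquad\dot\Sigma=\tfrac{g^2}2(c\mathbf 1-HH^\dagger).$$
These are the BPS wall equations of [INOS] for $H=H^1$ and $H^2=0$, with the gauge field gauged away. Equation (8) is their "master equation". Sections 5.3 and 5.4 show that, for every moduli matrix of full rank, it has exactly one solution approaching vacua at both ends. By Theorem 2, the total moduli space $K/G$ is homeomorphic to the Grassmannian $\mathrm{Gr}(N_C,N_F)$ at every coupling. This is the conjecture of [INOS], as formulated in [SY, §3].

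**The Jaffe–Taubes map for all $r$.** Let $n=k=1$, $w_1=1$ and $\tau>0$. By Corollary 3, trajectories from $\eta^-=0$ to $\eta^+=2\pi N$, modulo $T$, correspond to polynomials $\sum_{m=0}^Ny_me^{2\pi m(s+it)}$ with $y_0y_N\ne0$, up to scale. The correspondence preserves zeros. So the zero divisor gives a bijection onto the $N$-th symmetric product of the cylinder for every $r\in[0,1]$. In [F2] this is proved for $r=1$.

**The conjugacy in Theorem 2 need not be Lipschitz.** In the same example, let $V$ be spanned by $1$ and $e^{2\pi it}$. Trajectories of $\psi$ approach their limits at rate $O(e^{-2\pi s})$.

Along a nonconstant trajectory in $K$, put $q=\dot\eta=\tau-\frac12|z|^2$ and $\omega_0=\sqrt{2\tau}$. Differentiating (2) gives
$$\ddot q=2(\tau-q)q-2|\dot z|^2\le\omega_0^2q.$$
So $(\dot q+\omega_0q)e^{-\omega_0s}$ is nonincreasing. It tends to $0$ as $s\to\infty$, and is therefore nonnegative. Thus $qe^{\omega_0s}$ is nondecreasing. Since $\int q=2\pi$, it is eventually positive, and so $\eta^+-\eta(s)\ge ce^{-\omega_0s}$ for large $s$, with $c>0$.

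Hence no conjugacy $Z\to K$ is Hölder continuous with exponent greater than $\sqrt{2\tau}/2\pi$. This exponent tends to $0$ with $\tau$.
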